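\documentclass[prb,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Collective current reversal in vortex ratchets from
direction-selective knock-on depinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one vacancy--interstitial pair can reverse the current of a
vortex ratchet whose ground state contains no interstitial vortices. The proof
starts from the Langevin equation with London repulsion and holds for dilute
arrays of small triangular pins. In a window of forces, the pair depins the
whole array when the drive points in the hard direction, and recombines when it
points in the easy one. For large penetration depth we obtain the window, the
rectified current and the required pin shape explicitly.
\end{abstract}

\maketitle

\section{Introduction}

An asymmetric substrate can turn an unbiased ac force into a net flow of
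particles \cite{reimann}. Superconducting films with arrays of triangular pins
realize this ratchet effect with vortices \cite{villegas}. Since vortices repel
each other, the flow may oppose the one expected for a single particle, and its
sign is a probe of the collective dynamics.

Reversed flow has been attributed to interstitial vortices present in the
ground state \cite{villegas,olson,perez}, to several vortices sharing a well
\cite{souza}, and to changes in the structure of the vortex lattice
\cite{lu,gillijns,njp}. Dinis \emph{et al.} \cite{dinis} observed it with three
vortices per triangle and no interstitials. In their simulations of a
$6\times6$ array, a defect remained confined under an upward force but
multiplied under a downward one. They proposed this instability as the cause of
the reversal. To our knowledge it has not been derived from the equations of
motion, and neither its threshold nor the current it carries has been
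calculated.

Here we do both for a dilute array with one vortex per pin. We show that a
single defect produces the current of a perfect diode, opposite to the easy
direction, for any number of pins. We also find which triangles allow this. The
elementary process, in which a moving vortex dislodges a pinned one, is known
from simulations of periodic arrays \cite{ron} and from models of pulsar
glitches \cite{glitch}. The resulting kinetics resembles impact ionization in
semiconductors \cite{scholl}. Our contribution is its dependence on the
direction of the force, and the proof that this dependence reverses the ratchet.

\section{Analytical results}

We use the Langevin equation of Ref.~\onlinecite{dinis}, with the friction and
the Boltzmann constant set to one:
\begin{equation}
\dot{\mathbf x}_i=-\sum_{j\ne i}\nabla_iU(|\mathbf x_i-\mathbf x_j|)
-\nabla V_p(\mathbf x_i)+F\mathbf e+\boldsymbol\xi_i .
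\label{langevin}
\end{equation}
Here $\mathbf e=\pm\hat{\mathbf y}$, and the components of the noise are
independent, with correlation $2T\delta(t-t')$. The interaction is
$U=gK_0(r/\lambda)$. The repulsive force $G=-U'$ decreases with $r$ and obeys
$rG(r)\le g$.

There are $N=L^2\ge4$ pins on a rectangular lattice with spacings $a_x,a_y$ and
periodic boundaries. Each is a pyramidal well of depth $D$ and slope $f$,
\begin{equation}
V_p(\mathbf x)=\min\{0,\;f\max_j\mathbf n_j\cdot\mathbf x-D\},
\end{equation}
with $\mathbf n_0=(0,-1)$ and $\mathbf n_{1,2}=(\pm\cos\theta,\sin\theta)$. Its
rim is an upward-pointing triangle with apex angle $2\theta$ and base
$w\propto D/f$.

We call the sum of all forces on a vortex, other than pinning and noise, its
\emph{load}. A vortex at the bottom of the well is held as long as its load
lies in the triangle $Y$ with vertices $f\mathbf n_j$. The top edge of $Y$ is
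at distance $f\sin\theta$ from the origin. The two lower edges are at distance
$f\cos\alpha$, and their normals make the angle
\begin{equation}
\alpha=\pi/4+\theta/2
\end{equation}
with $-\hat{\mathbf y}$. An isolated vortex therefore depins at
$F_+=f\sin\theta$ upwards and at $F_-=f$ downwards. The easy direction is
upwards.

The array holds $N$ vortices. For small $w$ and large spacings the ground state
has one in each pin, since sharing a well costs an energy of order
$g\ln(\lambda/w)\gg D$. We create one defect pair by moving a single vortex to
a point midway between two rows. Let $v_\pm$ be the subsequent vertical
velocity per vortex for $\mathbf e=\pm\hat{\mathbf y}$, averaged over a time
$\tau t_c$, where $t_c=a_xa_y/(Fw)$. As in Ref.~\onlinecite{dinis}, the
adiabatic signal is built from the two dc responses. For a square wave it is
\begin{equation}
J=(v_++v_-)/2 .
\end{equation}

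The \emph{dilute limit} consists of three steps, taken at fixed
$N,F,f,g,\lambda,\theta$. First $T\to0$, with $a_x=T^{-1}$ and $a_y=T^{-p}$ in
fixed units, where $p$ is a sufficiently large constant. Then $w\to0$, and
finally $\tau\to\infty$. The elongated cell lets a moving vortex forget its
lateral position between rows. All limits are in probability.

Consider a free vortex, or \emph{runner}, that passes a vortex held at the
center of a pin. Let $\sigma_\pm$ be the length of the set of impact parameters
for which the load on the latter leaves $Y$. We put $\sigma_+=\infty$ if
$F>F_+$. A direction is \emph{subcritical} if the loads in all these collisions
stay inside $Y$, at a positive distance from its boundary.

\medskip\noindent\textbf{Theorem.}
\emph{Let $0<F<f$ and $F\ne F_+$. In the dilute limit the velocity vanishes in
a subcritical direction. In a direction with $\sigma_\pm>0$,}
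\begin{equation}
v_\pm=\pm F\left[1-\frac{N}{N-1}\,\frac{w}{\sigma_\pm}+o(w)\right].
\label{velocity}
\end{equation}
\emph{If $2\theta\ge91^\circ$, then for every $\lambda$ there is an interval of
forces in which $J=-F/2$, whereas $J>0$ for $F_+<F<f$.}
\medskip

Without the defect, the same array gives $J=0$ for $F<F_+$ and $J=F/2$ for
$F_+<F<f$. So does a single vortex. The negative current is thus entirely due
to the instability of the ground state.

Everything becomes explicit when $\lambda\gg r_0\equiv g/F$, so that the
repulsion is logarithmic during a collision. Define
\begin{align}
m(\beta)&=\sup_{0<\varphi<\pi}
\frac{\sin\varphi\,\cos(\varphi-\beta)}{\varphi},\label{mlog}\\
\Sigma(\beta,\mu)&=r_0\left[\frac{\sqrt{1-\mu^2}+\sin\beta}{\mu}
-\beta-\arccos\mu\right]_+ \label{Sigma}
\end{align}
for $0<\mu<1$, where $[z]_+=\max(z,0)$, and put $\Sigma=0$ for $\mu\ge1$. Then
\begin{align}
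\sigma_-&=\Sigma\big(\alpha,(f/F-1)\cos\alpha\big),\nonumber\\
\sigma_+&=\max\big\{\Sigma(0,F_+/F-1),\nonumber\\
&\qquad\qquad\Sigma\big(\pi-\alpha,(f/F+1)\cos\alpha\big)\big\},
\label{sigmas}
\end{align}
the second formula being for $F<F_+$. The cross sections become positive at
\begin{align}
F_-^*&=\frac{f\cos\alpha}{m(\alpha)+\cos\alpha},\nonumber\\
F_+^*&=\min\left\{\frac{F_+}{2},\,
\frac{f\cos\alpha}{[m(\pi-\alpha)-\cos\alpha]_+}\right\}.
\label{thresholds}
\end{align}
The downward instability comes first if and only if
\begin{equation}
\frac{m(\alpha)}{\cos\alpha}>\frac{2}{\sin\theta}-1 ,
\label{criterion}
\end{equation}
that is, for apex angles above approximately $82^\circ$. In that case $J=0$ for
$F<F_-^*$, and
\begin{equation}
J=\begin{cases}
-F/2, & F_-^*<F<F_+^*,\\[4pt]
\dfrac{NFw}{2(N-1)}\Big(\dfrac1{\sigma_-}-\dfrac1{\sigma_+}\Big),
& F_+^*<F<f,
\end{cases}
\label{current}
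\end{equation}
to leading order in $w$. The current changes sign where $\sigma_+=\sigma_-$.
For a right-angled apex, $F_-^*\simeq0.31f$, $F_+^*\simeq0.35f$, and the two
cross sections meet near $0.62f$. Equilateral pins with one vortex each do not
satisfy Eq.~(\ref{criterion}).

\section{Theoretical model}

We first solve the noiseless collisions. We then show that
Eq.~(\ref{langevin}) reduces to a random sequence of such collisions, and
finally solve the resulting process.

\subsection{Collisions}
\label{collisions}

Let the target be at the center of its pin and $F\mathbf e$ inside $Y$. By
symmetry we take the impact parameter $b$ positive. In polar coordinates, with
$\varphi$ measured from the upstream direction, the runner obeys
\begin{equation}
\dot r=G(r)-F\cos\varphi,\qquad r\dot\varphi=F\sin\varphi .
\label{runner}
\end{equation}
The angle grows from $0$ to $\pi$. The load on the target is
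\begin{equation}
F\mathbf e+G(r)(\cos\varphi\,\mathbf e-\sin\varphi\,\hat{\mathbf x}).
\end{equation}
Trajectories do not cross, so at fixed $\varphi$ the force $G$ decreases
strictly with $b$. Since $Y$ is convex, the load leaves $Y$ precisely for $|b|$
below some value $\sigma/2$, and stays in its interior for $|b|>\sigma/2$.

Take an edge of $Y$ at distance $d$, whose normal is tilted from $\mathbf e$ by
an angle $\beta$, away from the runner. The load crosses it when
\begin{equation}
F\cos\beta+G\cos(\varphi-\beta)>d .
\label{cross}
\end{equation}
For the downward drive the relevant edge has
$(\beta,d)=(\alpha,f\cos\alpha)$. For the upward drive there are two,
$(0,F_+)$ and $(\pi-\alpha,f\cos\alpha)$.

For any $\lambda$, let $m(\beta)$ be the supremum of $G\cos(\varphi-\beta)/F$
over all collisions. Then
\begin{equation}
\tfrac12(1+\cos\beta)\le m(\beta)\le1 .
\label{bounds}
\end{equation}
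Indeed, $\dot r\ge0$ on the circle where $G=F$, so the runner never enters it
and $G\le F$. This also shows that the top edge is never crossed under a
downward drive. For the lower bound, $h=G-F\cos\varphi$ obeys
$\dot h=G'h+F^2\sin^2\varphi/r$, so a negative $h$ can only increase. As
$b\to0$ the runner passes arbitrarily close to the stagnation point
$\varphi=0$, $G=F$, where $h=0$. From there on $G\ge F\cos\varphi-o(1)$, and we
evaluate at $\varphi=\beta/2$.

Equation (\ref{bounds}) gives $m(0)=1$, so the top edge is reached at
$F=F_+/2$. A lower edge is reached under the downward drive no later than
\begin{equation}
F=\frac{2f\cos\alpha}{1+3\cos\alpha},
\end{equation}
which is smaller than $F_+/2$ for $2\theta\ge91^\circ$. It remains to compare
the lower edges in the two directions. At a given point of a collision, the
left side of Eq.~(\ref{cross}) for $\beta=\alpha$ exceeds that for
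$\beta=\pi-\alpha$ by
\begin{equation}
2\cos\alpha\,(F+G\cos\varphi).
\label{gap}
\end{equation}
This is bounded away from zero, because $G$ approaches $F$ only at
$\varphi=0$. The lower edges therefore always yield first under the downward
drive. By continuity in $F$, there is an interval of forces with $\sigma_->0$
in which the upward direction is subcritical.

This comparison contains the physics of the reversal. A runner pushes the
target sideways as well as forwards. Under an upward drive the load faces the
flat top of $Y$, where a sideways push has no effect. Under a downward drive it
points into a corner of $Y$, and the same push carries it across an edge.

For $G=g/r$, Eq.~(\ref{runner}) is the classical flow past a Rankine half body
\cite{batchelor}. Its trajectories are $r\sin\varphi=b+r_0\varphi$, so that
\begin{equation}
G=\frac{F\sin\varphi}{\varphi+b/r_0}.
\end{equation}
Letting $b\to0$ gives Eq.~(\ref{mlog}), and then Eq.~(\ref{thresholds}). With
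$\mu=d/F-\cos\beta$, condition (\ref{cross}) reads
\begin{equation}
\frac b{r_0}<\frac{\sin(2\varphi-\beta)+\sin\beta}{2\mu}-\varphi .
\end{equation}
For $\mu\ge1$ the right side is never positive. For $\mu<1$ its local maximum
is at $2\varphi=\beta+\arccos\mu$, which gives Eqs.~(\ref{Sigma}) and
(\ref{sigmas}). By Eq.~(\ref{gap}), $F_-^*<F_+^*$ is equivalent to
$F_-^*<F_+/2$, which is Eq.~(\ref{criterion}). The left side of that inequality
increases with $\theta$ and the right side decreases, so there is a single
critical angle.

We now let the target move. Since $\nabla V_p$ is discontinuous, noiseless
motion is understood in the sense of Filippov, which allows sliding along the
creases of the well. There are three cases.

(i) \emph{Occupied pin, $|b|>\sigma/2$.} The target stays at the center and the
runner passes.

(ii) \emph{Occupied pin, $0<|b|<\sigma/2$.} We have $\nabla V_p\in Y$
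everywhere. Hence, while the load is beyond an edge with normal $\mathbf n$,
the target advances along $\mathbf n$ at least as fast as the excess load. For
small $w$ it must therefore travel a distance much larger than the well.
Outside the well its lateral velocity points away from the runner, and the
runner is pushed the opposite way. Neither returns, and both end up free. By
compactness this holds for all $\delta<|b|<\sigma/2-\delta$, where $\delta\to0$
as $w\to0$. We call the remaining values $|b|\le\sigma/2$ \emph{exceptional}.
In a subcritical direction only $b=0$ is exceptional.

(iii) \emph{Empty pin.} Inside the well, $V_p$ decreases along the motion. On a
face its rate of change is $f(F\mathbf n_j\cdot\mathbf e-f)<0$. A crease points
along the normal $\mathbf n$ of an edge of $Y$, and the velocity along it is
$F\mathbf e\cdot\mathbf n-d<0$. A runner that enters the triangle is thus
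carried to the center, and the capture cross section is $w$. For an upward
force $F>F_+$ we have instead $\dot y\ge F-F_+$, and nothing is captured.

\subsection{Kinetic limit}

We must show that impact parameters are uniformly distributed and that
collisions are binary. The difficulty is that runners keep interacting with
each other between rows. We take $\mathbf e=\hat{\mathbf y}$, since the
estimates are the same for both signs. In this subsection $w$ and $\tau$ are
fixed, and $C,c$ are positive constants independent of $T$.

Cut off the repulsion at $R=\ln^2T$. This changes the drift by at most
$Ce^{-R/\lambda}$. By Girsanov's theorem, probabilities over a time $t$ change
by at most $Ce^{-R/\lambda}\sqrt{t/T}$, which is negligible for $t$ polynomial
in $1/T$. A pinned vortex whose load stays strictly inside $Y$ has a drift
towards the center that is bounded below. Its escape probability over such
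times is $O(e^{-c/T})$.

Until one of them comes near a pin, the $k$ runners form a gas without pinning.
Its center of mass is a Brownian motion with drift $F$, independent of the
relative coordinates. We need three estimates for this gas, each uniform in the
initial state.

\emph{Displacements.} Put $z_i=y_i-Ft$, and let $\Phi(z)$ be the squared
distance from $z$ to the set of initial heights and their periodic images. Then
$\Phi''\le2$. A repelling pair therefore contributes at most $2rG\le2g$ to the
drift of $\sum_i\Phi(z_i)$, and the noise at most $2T$ per runner. So
$\sum_i\Phi(z_i)+C(s-t)$ is a nonnegative supermartingale for $t\le s$. A
runner that stays within a distance $u$ of the initial set moves by at most
$2ku$, provided $2ku<a_y$. The maximal inequality then gives
\begin{equation}
P\Big(\max_{i,\,t\le s}|z_i(t)-z_i(0)|>S\Big)\le\frac{Cs}{S^2}
\label{disp}
\end{equation}
for $S<a_y$. Summing over dyadic times, the probability that a runner moves
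back against the drive by a distance $S$ during the observation time is
$O(1/S)$ for the values $S\le T^{-4}$ used below.

\emph{Time spent at equal heights.} Let $B$ be the set of times at which two
runners have heights within $3W$ of each other, modulo $a_y$, where
$1\ll W\ll a_y$. Let $\psi$ be even and $a_y$-periodic, with
\begin{equation}
\psi''(z)=\mathbf 1_{|z|<3W}-6W/a_y
\end{equation}
on one period, and put $\Psi=\sum_{i<j}\psi(y_i-y_j)$. The force between $i$
and $j$ contributes to the drift of $\Psi$ the amount
\begin{equation}
G\,\frac{y_i-y_j}{r}\sum_l\big[\psi'(y_i-y_l)-\psi'(y_j-y_l)\big].
\end{equation}
This is at least $-6kgW/a_y$, because $\psi''\ge-6W/a_y$ and $rG\le g$. The
noise contributes $2T\psi''$ for each pair. On the other hand $\psi$ is
periodic with $|\psi'|\le3W$, so by Eq.~(\ref{disp}) the mean change of $\Psi$
in a time interval $I$ is at most $CW|I|^{1/2}$. For $|I|\le a_y^2$, It\^o's
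formula gives
\begin{equation}
\langle|B\cap I|\rangle\le CW|I|^{1/2}/T .
\label{occupation}
\end{equation}

\emph{Isolated crossings.} Draw a line at a distance $2R$ upstream of each row.
A \emph{crossing} is the first passage of a runner through such a line on a
given lap. It is \emph{$W$-isolated} if every other runner differs from it in
height by more than $2W$, modulo $a_y$. Consider a crossing that free motion at
speed $F$ would produce at a time $t$, with $1\ll t\le Ca_y/T$. We claim that
\begin{equation}
P(\text{not $W$-isolated})\le CW^2T^{-3/2}t^{-1/8}.
\label{isolated}
\end{equation}
By Eq.~(\ref{disp}), the crossing occurs in a fixed interval $I$ of length
$Ct^{3/4}$ around $t$, except with probability $Ct^{-1/2}$. Suppose it is not
isolated. Then, with probability at least $1/2$, the following unit of time
lies in $B$ and the runner remains within $W$ of the line. Now $B$ depends only
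on the relative coordinates. Given those, the center of mass is Gaussian with
variance of order $Tt$. At each instant of $I$, the runner is thus within $W$
of the line with conditional probability at most $CW/\sqrt{Tt}$. Multiplying by
Eq.~(\ref{occupation}) proves Eq.~(\ref{isolated}).

To apply these estimates, set $W_0=T^{-4}$, $W_1=T^{-100}$ and $p\ge2000$. We
have not tried to optimize the exponents. Call a state \emph{prepared} if the
pinned vortices are near their centers, and each runner is at least $W_0$ past
the previous row and $W_1$ short of the next. The initial state is prepared.
For an upward force $F>F_+$ it becomes so once all vortices have left their
pins.

Start the gas from a prepared state. There are $O(1/T)$ crossings within the
observation time. By Eqs.~(\ref{disp}) and (\ref{isolated}), the following hold
with probability $1-O(T^2)$. All crossings are $W_0$-isolated and at least
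$W_0/F$ apart in time. Those with $t\ge a_y/(2F)$ are $W_1$-isolated. No runner
returns to a row that it has passed.

Now condition on the relative coordinates and on the height of the center of
mass. This fixes all crossing times and leaves the lateral motion of the center
of mass free. Between crossings that motion accumulates a variance of at least
$cT^{-3}$, much larger than $(La_x)^2$. The lateral positions at successive
crossings are therefore independent and uniform, up to errors $O(e^{-c/T})$.

Call a crossing a \emph{hit} if it is laterally within $2R$ of a pin. An
isolated runner that misses passes the row without interacting. Up to the first
hit, the gas thus coincides with the runners of the full system. Each runner
has at most one crossing with $t<a_y/(2F)$, and the probability that one of
these is a hit is $O(RT)$. Otherwise the hit is $W_1$-isolated, and involves
only one runner and one pin.

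For $|b|$ above a large constant, the load stays strictly inside $Y$ and the
runner passes, except with a probability smaller than any power of $T$. For
bounded $b$ we use the zero-noise theorem of Ref.~\onlinecite{boq}: for a
bounded measurable drift, every limit point of the trajectories on a finite
time interval is a Filippov solution. It applies because the two vortices stay
apart. Outside a long finite interval the repulsion is exponentially small, and
the noise accumulated near the row, of order $\sqrt{TR}$, vanishes. For almost
every nonexceptional $b$, the outcome is therefore that of
Sec.~\ref{collisions} with probability tending to one. Once the outgoing
runners are $W_0$ past the row, Eq.~(\ref{disp}) shows that the state is
prepared again.

The observation time contains on average $O(R)$ hits, of which $O(1)$ have
bounded $b$. The accumulated error is $O(R^2T)+o(1)$. Each runner crosses each
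row once in a time $La_y/F$, and meets a given pin in it with probability
$db/(La_x)$. As $T\to0$, each runner thus meets each pin at the Poisson rate
\begin{equation}
\frac{F\,db}{NA},\qquad A=a_xa_y .
\label{rate}
\end{equation}
Finally, mutual forces cancel in the total displacement. Up to negligible noise
and collision delays, that displacement is $F\mathbf e\int k\,dt$.

\subsection{Ground state instability}

With $k$ runners there are $k$ empty pins and $N-k$ occupied ones. By
Eq.~(\ref{rate}), until an exceptional collision occurs, $k$ is a birth--death
process with rates
\begin{align}
k\to k+1:&\quad \frac{F\sigma}{A}\,\frac{k(N-k)}{N},\nonumber\\
k\to k-1:&\quad \frac{Fw}{A}\,\frac{k^2}{N}.
\label{chain}
\end{align}
It starts at $k=1$. Generation is of first order in the defect density, whereas
recombination needs both a runner and a vacancy and is of second order. This is
why any $\sigma>0$ destabilizes the ground state of a large array.

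In a subcritical direction there are no births, and exceptional collisions have
probability zero. The runner is captured after a mean time $Nt_c$, and $v\to0$
as $\tau\to\infty$.

Now let $0<\sigma<\infty$. Captures occur at a rate of at most $N/t_c$, so the
mean number of births in the time $\tau t_c$ is at most $N(1+\tau)$.
Exceptional collisions are rarer than births by a factor $O(\delta/\sigma)$.
The probability that one occurs therefore vanishes as $w\to0$.

In the same limit, the process climbs from $1$ to $N$ without a capture, with
probability tending to one. The mean duration of this avalanche is
\begin{equation}
\frac{A}{F\sigma}\sum_{k=1}^{N-1}\frac{N}{k(N-k)}
\simeq\frac{2A}{F\sigma}\ln N ,
\end{equation}
which is of order $wt_c$. Afterwards, single captures occur at the rate
$NFw/A$. Each captured vortex is released after an independent exponential time
with mean $NA/[(N-1)F\sigma]$. By the law of large numbers, the time-averaged
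fraction of pinned vortices is $Nw/[(N-1)\sigma]+o(w)$ as $\tau\to\infty$. The
initial avalanche contributes only $O(w/\tau)$. This is Eq.~(\ref{velocity}).
For an upward force $F>F_+$ we have $k=N$ throughout, and $v_+=F$.

In the interval found in Sec.~\ref{collisions}, $v_+=0$ and $v_-=-F$, so
$J=-F/2$. For $F_+<F<f$, $\sigma_-$ is positive and finite while
$\sigma_+=\infty$, so $J>0$. This completes the proof of the theorem and of
Eq.~(\ref{current}).

In the window of reversal, the upward drive restores the ground state, so each
cycle needs a seed. One surplus vortex supplies it permanently. The derivation
is unchanged, except that there are now $k-1$ empty pins. The rates become
proportional to $\sigma k(N+1-k)$ and $wk(k-1)$, and the last runner cannot be
captured. The signal in the window is then $J=-FN/[2(N+1)]$.

\subsection{Temperature and pinning strength}

Dinis \emph{et al.} found that the reversal disappears on heating and for
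stronger pinning \cite{dinis}. Two further calculations reproduce these trends.
They involve the approximations stated below and are not part of the theorem.

First, we add thermal escape to Eq.~(\ref{chain}), at an Arrhenius rate
$\nu_\pm\simeq\nu_0e^{-\Delta_\pm/T}$ per occupied pin. The barriers of the
tilted pyramid are $\Delta_\pm=D(1-F/F_\pm)$, so that $\Delta_+<\Delta_-$. Put
$\Gamma_\pm=F\sigma_\pm/A$ and $\Gamma_c=Fw/A$. For large $N$, the stationary
distribution concentrates at the free fraction $q_\pm$ that balances the rates:
\begin{equation}
(\nu_\pm+\Gamma_\pm q_\pm)(1-q_\pm)=\Gamma_cq_\pm^2 .
\label{balance}
\end{equation}
The signal is $J=F(q_+-q_-)/2$. In the window, where $\Gamma_+=0$,
Eq.~(\ref{balance}) gives $q_-\ge\Gamma_-/(\Gamma_-+\Gamma_c)$, and hence
\begin{align}
J<0&\quad\text{if}\quad\nu_+<\Gamma_-^2/(\Gamma_-+\Gamma_c),\nonumber\\
J>0&\quad\text{if}\quad\nu_+>\nu_-+\Gamma_- .
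\end{align}
At low temperature, thermal escape thus seeds the reversed current at exact
matching. It restores the easy direction above
$T\simeq\Delta_+/\ln(\nu_0/\Gamma_-)$. This route differs from the growth of
$\lambda$ with temperature invoked in Ref.~\onlinecite{dinis}.

Second, consider three vortices in the corners of a flat-bottomed triangle,
with thin walls of slope $f$ and equal sides $\ell\ll r_0\ll\lambda$. A corner
holds its vortex if the load along the outward bisector is below $f\sin\theta$
at the apex, or $f\cos\alpha$ at the base. Including the mutual repulsion, the
static depinning forces are
\begin{align}
F^{(3)}_+&=f\sin\theta-\frac{2g}{\ell}\cos\theta,\nonumber\\
F^{(3)}_-&=f-\frac g\ell\Big(1+\frac1{2\sin\theta}\Big)\tan\alpha
=\frac{F^{(3)}_+}{\sin\theta}-Q,
\end{align}
where $Q=(3g/\ell)[1-1/(2\sin\theta)]\tan\alpha$. Both forces can be positive
and much smaller than $g/\ell$, as $\ell\ll r_0$ requires, only for nearly
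equilateral pins close to saturation.

A runner sees the three vortices as a single charge, and each of them receives
one third of the reaction. In Eq.~(\ref{cross}) we therefore replace $m$ by
$m/3$. The apex vortex is expelled upwards at $F=3F_+^{(3)}/4$. A base vortex
is expelled downwards at $F=3F_-^{(3)}\cos\alpha/[3\cos\alpha+m(\alpha)]$.
Since $m/3<\cos\alpha$, the base vortices are never expelled by the upward
drive. The downward process comes first if
\begin{equation}
\frac{F_-^{(3)}}{F_+^{(3)}}<\rho\equiv\frac34+\frac{m(\alpha)}{4\cos\alpha}
\simeq1.18 .
\end{equation}
Together with $F_-^{(3)}>0$, this gives
\begin{equation}
Q\sin\theta<F_+^{(3)}<\frac{Q}{1/\sin\theta-\rho}.
\end{equation}
For an apex angle slightly above $60^\circ$ we have $Q>0$, and the selective
instability occupies a bounded interval of $f$. Stronger pinning removes it.
Because $\rho>1$, part of this interval has $F_-^{(3)}>F_+^{(3)}$, so that the
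undisturbed lattice would depin upwards first. The experimental triangles are
indeed slightly flattened. Their flattening was already used in
Ref.~\onlinecite{njp} to explain the reversal of a rigid lattice with four
vortices per pin.

\section{Conclusions}

We have derived from the Langevin equation an instability of the pinned ground
state that selects the direction of the drive, and proved that it reverses the
ratchet current. Its origin is the sideways push of a passing vortex, which a
triangular pin resists differently in the two directions. One defect suffices
for any number of pins, and the reversed signal reaches $-F/2$.

The proof concerns dilute, elongated arrays of small pins with one vortex each,
and the dilute limit is taken before the number of pins is increased. The
samples of Ref.~\onlinecite{dinis} are dense, with three vortices per pin. For
that filling we have obtained only the thresholds of an isolated pin, and a
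theory of the dense array remains open. Our results suggest a direct test:
sparse arrays of obtuse triangles should show current reversal already at the
first matching field.

\end{document}
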